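# Theta correspondence is a Morita equivalence for every irreducible dual pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesland and Şengün proved that the tempered theta correspondence for the equal rank pairs $(Mp_{2k},O_{2k+1})$ and $(U_k,U_k)$ over a $p$-adic field comes from a strong Morita equivalence. We prove this for every irreducible reductive dual pair $(G,H)$, with $H$ the smaller member, over every local field of characteristic not 2, including $\mathbb R$ and $\mathbb C$. We also allow non-tempered unitary representations, in a growth range that cannot be enlarged in general. The main point is that $C^*(G)$ maps onto the compact operators of the oscillator module. In the same range we show that nonzero big theta lifts are irreducible, and we transfer characters for all test functions.

## 1. Introduction

### 1.1. Setting

Let $F$ be a local field of characteristic not 2, with a nontrivial unitary character $\psi$. Let $D$ be one of the following algebras with involution.

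* Type I: $F$, a quadratic field extension, or a quaternion division algebra, with its standard involution. We call the last case *quaternionic*.
* Type II: $D_0\times D_0^{\rm op}$ with the exchange involution, where $D_0$ is a central division algebra over $F$.

Let $V$ and $W$ be nondegenerate $\varepsilon$-Hermitian and $(-\varepsilon)$-Hermitian free $D$-modules of ranks $m,n\ge1$. Put $\mathbb W=V\otimes_DW$. Up to restriction of scalars, the pairs $(\mathrm U(W),\mathrm U(V))$ in $Sp(\mathbb W)$ are all the irreducible reductive dual pairs.

Let $G$ and $H$ be the inverse images of $\mathrm U(W)$ and $\mathrm U(V)$ in the metaplectic double cover. Using splittings instead only twists representations by unitary characters. Let $\omega$ be the oscillator representation, and let $\mathbb S$ be the Schwartz space in a Schrödinger model.

Inner products are linear in the second variable. If $F$ is non-archimedean, smooth representations carry the finest locally convex topology and $\hat\otimes$ means $\otimes$. The series over $j$ below are then finite sums.

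For an irreducible genuine unitary representation $\pi$ of $H$, the big theta lift of $\bar\pi$ is the space of Hausdorff coinvariants
$$\Theta(\bar\pi)=(\mathbb S\hat\otimes\pi^\infty)_H .$$
We use **Howe duality** [Ho, Wa1, GT, GSu, Mi] in the following form. The representation $\Theta(\bar\pi)$ is admissible of finite length. If it is nonzero, it has a unique irreducible quotient $\theta(\bar\pi)$, and $\theta(\bar\pi)$ determines $\pi$. Otherwise we put $\theta(\bar\pi)=0$.

Define $n_0=n_0(V)$ by the following table.

| $V$ | quadratic | quaternionic skew-Hermitian | unitary or type II | quaternionic Hermitian | symplectic |
|---|---|---|---|---|---|
| $n_0$ | $m-2$ | $m-\frac32$ | $m-1$ | $m-\frac12$ | $m$ |

Put $\kappa=n-n_0$. **We assume throughout that $\kappa>0$.** Exchanging $V$ and $W$ replaces $\kappa$ by $2-\kappa$, so every pair satisfies this assumption in at least one order. The group $H$ is the smaller member when $\kappa\ge1$, and equal rank means $\kappa=1$.

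Let $\Xi$ be Harish-Chandra's function on $H$. In §2 we define a size function $\nu\ge1$ such that the matrix coefficients of $\mathbb S$ on $H$ are $O(\nu^{-n})$. For $t\ge0$, call a unitary representation of $H$ **$t$-tempered** if the matrix coefficients of its smooth vectors are $O(\Xi\nu^t)$.

Let $B_t$ be the quotient of $C^*(H)$ whose representations are the genuine $t$-tempered ones. Then $B_0$ is the genuine part of $C_r^*(H)$. For $t\ge n_0$, $B_t$ is the genuine part of $C^*(H)$.

### 1.2. The best previous results

Mesland and Şengün [MS] treat $(Mp_{2k},O_{2k+1})$ and $(U_k,U_k)$ over non-archimedean fields of characteristic zero. They complete $\mathbb S$ to an equivalence bimodule between ideals of $C_r^*(G)$ and $C^*_r(H)$, using the local Rallis inner product formula of Gan and Ichino [GI]. They also transfer characters, for test functions that are matrix coefficients of $\omega$.

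Goffeng, Mesland and Şengün [GMS] treat type I pairs over local fields of characteristic zero, with $H$ the smaller member; see also the survey [Se]. They construct a $(C^*(G),C_r^*(H))$-correspondence, and a $(C^*(G),C^*(H))$-correspondence in the stable range. For *non-archimedean ortho-symplectic and unitary* pairs they prove that the image of $C^*(G)$ *contains* the compact operators. For those pairs this gives a Morita equivalence with a subquotient of $C^*(G)$.

The following related results are also known.

* Li's matrix coefficient integral is positive in various ranges [Li, He, HLS, BMSZ].
* Its nonvanishing is equivalent to that of the theta lift in many cases; see [GQT, §11] and [Ic].
* The equality $\Theta=\theta$ holds in the archimedean stable range [LM] and in some further real cases [CCZ]. Over non-archimedean fields it holds generically [CZ], and for tempered representations of the smaller member of an almost equal rank pair [GI] or a symplectic–even orthogonal pair [Ha].
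* The Plancherel decomposition of $\omega$ is studied in [Sa]. In equal rank, [MS] describes the support of $\omega|_G$ as the closure of a set of theta lifts.

### 1.3. Results

For $x,y\in\mathbb S$ put $\langle x,y\rangle_H(h)=\langle x,\omega(h)y\rangle$.

**Theorem A.** *Let $0\le t<\kappa$. In the quaternionic case assume $t\le\kappa-\frac12$. Then $\langle\cdot,\cdot\rangle_H$ completes $\mathbb S$ to a Hilbert $B_t$-module $E_t$, and the following hold.*

1. *The image $A_t$ of $C^*(G)$ in the adjointable operators on $E_t$ is exactly $\mathcal K(E_t)$. Thus $E_t$ is an equivalence bimodule between the quotient $A_t$ of $C^*(G)$ and the ideal $J_t=\overline{\operatorname{span}}\langle E_t,E_t\rangle_H$ of $B_t$.*
2. *The spectrum of $J_t$ is $\{\pi\in\widehat{B_t}:\theta(\bar\pi)\ne0\}$. For such $\pi$ we have $\Theta(\bar\pi)=\theta(\bar\pi)$, and $E_t\otimes_{B_t}\pi$ is its unitary completion.*
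3. *The map $\pi\mapsto\theta(\bar\pi)$ is a homeomorphism from this open subset of $\widehat{B_t}$ onto a closed subset of the unitary dual of $G$.*
4. *$A_0\cong\omega(C^*(G))$. Hence the support of $\omega|_G$ consists exactly of the nonzero theta lifts of irreducible tempered representations of $H$.*

For the pairs of [MS], $E_0$ is their bimodule. Theorem A goes beyond [MS] and [GMS] in three ways.

* It covers archimedean fields, odd positive characteristic, quaternionic pairs and type II pairs.
* It replaces the containment of [GMS] by an equality, in all ranks. This gives the closed image in (3), the exact support in (4), and a class $[E_t]\in KK(C^*(G),B_t)$.
* It covers the range between the tempered case and the stable range. In equal rank it allows every $t<1$. When $n>2n_0$ it covers the whole genuine unitary dual of $H$.

The theorem can fail at $t=\kappa$; see §8. In the quaternionic case we do not settle the interval $\kappa-\frac12<t<\kappa$. Positivity of the inner product is the only step missing there.

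The main tool is the following formula, which replaces the Rallis inner product formula.

**Theorem B.** *Let $f\in C_c^\infty(G)$. There are $x_j,y_j\in\mathbb S$, with $\sum_jp(x_j)p(y_j)<\infty$ for every continuous seminorm $p$, such that*
$$\ell(\omega(f)z)=\sum_j\int_H\ell(\omega(h)x_j)\,\langle\omega(h)y_j,z\rangle\,dh.\tag{1.1}$$
*Here $z\in\mathbb S$ is arbitrary, and $\ell$ is any linear functional on $\mathbb S$ satisfying*
$$|\ell(\omega(h)x)|\le p_\ell(x)\,\Xi(h)\nu(h)^t\qquad(x\in\mathbb S,\ h\in H)\tag{1.2}$$
*for some $t<\kappa$ and some continuous seminorm $p_\ell$.*

**Corollary C.** *Suppose $0<\kappa<2$, as in equal rank. Then $A_0$ and $J_0$ are direct summands of $C_r^*(G)$ and $C_r^*(H)$. Moreover, if $F$ is $\mathbb R$ or a $p$-adic field, theta correspondence gives a strong Morita equivalence*
$$C_r^*(Mp_{2k}(F))_{\rm genuine}\ \sim\ \bigoplus_VC_r^*(SO(V)),$$
*where $V$ runs over the classes of quadratic spaces of dimension $2k+1$ and discriminant $1$.*

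**Corollary D.** *For $f\in C_c^\infty(G)$ put $f^H=\sum_j\langle y_j,x_j\rangle_H$, with $x_j,y_j$ as in Theorem B. For $t$ as in Theorem A and every $\pi\in\widehat{B_t}$,*
$$\operatorname{tr}\theta(\bar\pi)(f)=\operatorname{tr}\pi(f^H).$$

The proof of Theorem B uses the doubling construction of Piatetski-Shapiro and Rallis, the Weyl calculus as used for dual pairs by Howe and Przebinda, and the $L^2$-models of low rank representations of Howe and Li [Li]. The additional ingredient is the uniform truncation estimate of §5.

## 2. Growth and positivity

Sections 2.1 and 2.2 apply to any finite central cover of $\mathrm U(V)$. We write $\ll$ for an inequality up to a constant.

### 2.1. Standard estimates

We have $H=C\mathsf A^+C$, where $C$ is compact and $\mathsf A^+$ is the inverse image of a chamber in a maximal split torus. An element $a\in\mathsf A^+$ has coordinates $a_i\in F^\times$.

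* In type I, $|a_1|_D\ge\dots\ge|a_r|_D\ge1$, where $r$ is the Witt index and $|\cdot|_D$ is the module of $D$.
* In type II, $|a_1|_D\ge\dots\ge|a_m|_D$, where $|\cdot|_D$ denotes the module of $D_0$.

Fix a good maximal compact subgroup $K$, and a $K$-invariant norm on the exterior algebra of $V$ over $F$ (over $\mathbb R$ if $F=\mathbb C$). Use the normalized absolute value. Let $\nu(h)^2$ be the larger of the operator norms of $h$ and $h^{-1}$ on this algebra. Then $\nu\ge1$ is submultiplicative, symmetric and bi-$K$-invariant, and
$$\nu(a)\asymp\prod_i\max(|a_i|_D,|a_i|_D^{-1})^{1/2}.$$

The inverse square root of the modulus character of the minimal parabolic is $d(a)=\prod_i|a_i|_D^{-(n_0+2-2i)/2}$. The function $\Xi$ is symmetric and satisfies $\int_K\Xi(hkh')\,dk=\Xi(h)\Xi(h')$. For every $s>0$, Harish-Chandra's estimates [Wal, §4.5; Wa2, §II.1] give
$$d(a)\ll\Xi(a)\ll d(a)\nu(a)^s\quad(a\in\mathsf A^+),\qquad\int_H\Xi^2\nu^{-s}<\infty.\tag{2.1}$$
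Put $\Xi_t=\Xi\nu^t$. It follows that
$$\nu^{-n_0}\ll\Xi,\qquad\int_H\nu^{-n}\,\Xi_t<\infty\quad(t<\kappa).\tag{2.2}$$

For any $W$, without an assumption on $\kappa$, there is a continuous seminorm $p_0$ with
$$|\langle x,\omega(h)y\rangle|\le p_0(x)p_0(y)\,\nu(h)^{-n}.\tag{2.3}$$
This is Li's estimate [Li]. To see it, note that $C$ acts equicontinuously on $\mathbb S$, so we may take $h=a\in\mathsf A^+$. In a Schrödinger model adapted to the split torus, $a$ acts by unitary dilations of the coordinates, up to a scalar of modulus one. Bound $|x|$ and $|y|$ by products of bounded integrable functions of one variable. A dilation of module $\lambda$ then contributes $O(\max(\lambda,\lambda^{-1})^{-1/2})$, which gives (2.3).

The same argument on $\mathbb W\cong V^n$ gives a continuous seminorm $p$ on the Schwartz space $S(\mathbb W)$ with
$$\int_{\mathbb W}|\varphi'(w)\varphi(h^{-1}w)|\,dw\le p(\varphi)p(\varphi')\,\nu(h)^{-2n}.\tag{2.4}$$
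The function $\nu^{-2n}$ is integrable by (2.2).

### 2.2. The algebras $B_t$

For a Borel function $\phi$ on $H$ put $\|\phi\|_t=\inf\int\Phi\,\Xi_t$, where $\Phi$ runs over the bi-$K$-invariant majorants of $|\phi|$. We have $\int_K\Xi_t(hkh')\,dk\le\Xi_t(h)\Xi_t(h')$. Hence the functions with $\|\phi\|_t<\infty$, modulo null functions, form a normed $*$-algebra $\mathcal A_t$ under convolution. The bounded compactly supported functions are dense in it, and
$$\|\phi_1*\delta_h*\phi_2\|_t\le\|\phi_1\|_t\|\phi_2\|_t\,\Xi_t(h).\tag{2.5}$$

The next lemma uses the argument of Cowling, Haagerup and Howe [CHH].

**Lemma 2.1.** *For a unitary representation $\pi$, the following are equivalent.*

* (a) *$\langle v,\pi(h)v\rangle=O(\Xi_t(h))$ for each $v$ in a dense subspace.*
* (b) *$\|\pi(\phi)\|\le\|\phi\|_t$ for all bounded compactly supported $\phi$.*
* (c) *There is a continuous seminorm $q$ on $\pi^\infty$ with $|\langle u,\pi(h)v\rangle|\le q(u)q(v)\Xi_t(h)$ for all $u,v\in\pi^\infty$.*

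*Proof.* Assume (a), and put $S=\pi(\phi^**\phi)$. For $v$ in the dense subspace, $\langle v,S^kv\rangle\le C_v\|\phi\|_t^{2k}$ for all $k\geq 1$. So the spectral measure of $v$ is supported in $[0,\|\phi\|_t^2]$. This gives (b).

Assume (b). By the Dixmier–Malliavin theorem [DM], every smooth vector is a finite sum of vectors $\pi(\phi)v$ with $\phi\in C_c^\infty(H)$; this is trivial for non-archimedean $F$. By (2.5), each smooth matrix coefficient is therefore $O(\Xi_t)$. Uniform boundedness gives (c). Clearly (c) implies (a). ∎

Condition (b) is preserved by direct sums and weak containment. So the quotient $B_t$ exists, and there is a contractive $*$-homomorphism $\mathcal A_t\to B_t$. By [CHH], $0$-tempered means tempered. By (2.2), every unitary representation is $t$-tempered when $t\ge n_0$.

### 2.3. Positivity

Let $\pi$ be genuine and $t$-tempered, with $t<\kappa$. By (2.2) and (2.3), Li's form
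$$(x\otimes u,\,y\otimes v)_\pi=\int_H\langle x,\omega(h)y\rangle\langle u,\pi(h)v\rangle\,dh$$
is a continuous Hermitian form on $\mathbb S\hat\otimes\pi^\infty$. It is $G$-invariant, and $H$-invariant in each variable separately.

The next lemma is essentially [HLS, Theorem A.5]. We include a proof that covers all our fields.

**Lemma 2.2.** *Let $H\subset H'$ be a closed inclusion of groups as in §2.1, and let $\Xi'$ be Harish-Chandra's function on $H'$. Let $v_i$ be finitely many smooth vectors in a tempered representation $\sigma$ of $H'$. Let $u_i$ be vectors in a unitary representation $\pi_1$ of $H$, with $\int_H|\langle u_i,\pi_1(h)u_j\rangle|\,\Xi'(h)\,dh<\infty$ for all $i,j$. Then*
$$\sum_{i,j}\int_H\langle u_i,\pi_1(h)u_j\rangle\langle v_i,\sigma(h)v_j\rangle\,dh\ge0.$$

*Proof.* After enlarging the index set, we may assume $v_i=\sigma(\phi_i)v_i'$ with $\phi_i\in C_c^\infty(H')$. By (2.5) for $H'$, the integrals
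$$c_{ij}=\int_H\langle u_i,\pi_1(h)u_j\rangle\ \phi_i^**\delta_h*\phi_j\ dh$$
converge in $C_r^*(H')$. It suffices to show that the matrix $(c_{ij})$ is positive, and this can be tested in the regular representation. So we may assume $\sigma=L^2(H')$ and $v_i\in C_c(H')$. Unfolding shows that the sum in the lemma then equals
$$\int_{H\backslash H'}\Big\|\sum_j\int_Hv_j(h^{-1}g)\,\pi_1(h)u_j\,dh\Big\|^2dg\ \ge0.\qquad∎$$

**Proposition 2.3.** *If $t$ is as in Theorem A and $\pi$ is genuine and $t$-tempered, then $(\cdot,\cdot)_\pi$ is positive semidefinite.*

*Proof.* We split $W$, as in [He, BMSZ]. For an orthogonal decomposition $W=W_1\oplus W_2$, we have $\omega=\omega_1\otimes\omega_2$ on a finite cover of $H$. By continuity it suffices to prove positivity on $\mathbb S_1\otimes\mathbb S_2\otimes\pi^\infty$.

*Case 1: $V$ is neither quaternionic nor quadratic of odd dimension.* We can take $\dim W_2=n_0$. Then $\sigma=\omega_2$ is tempered by (2.2) and (2.3). The relevant coefficients of $\pi_1=\omega_1\otimes\pi$ are $O(\Xi\nu^{t-\kappa})$. By (2.1), Lemma 2.2 applies with $H'=H$.

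*Case 2: $V$ is quaternionic.* Take $\dim W_2=n_0+\frac12$. Then $\sigma=\omega_1\otimes\pi$ is tempered, because $t\le\kappa-\frac12=\dim W_1$. The relevant coefficients of $\pi_1=\omega_2$ are $O(\Xi\nu^{-1/2})$. Again Lemma 2.2 applies with $H'=H$.

*Case 3: $V$ is quadratic and $m$ is odd.* After twisting by a character, we may regard $\omega$ as the linear action of $O(V)$ on $L^2(V^{n/2})$, and $\pi$ as a representation of $O(V)$. Take $\dim W_2=m-1$. Let $V'$ be the orthogonal sum of $V$ and a nondegenerate line, and put $H'=O(V')$.

The representation $\sigma=L^2((V')^{(m-1)/2})$ of $H'$ is tempered, since $n_0(V')=m-1$. Tensoring with a fixed Schwartz function of norm one embeds $\mathbb S_2$ in $\sigma^\infty$, isometrically and $O(V)$-equivariantly. The relevant coefficients of $\pi_1=\omega_1\otimes\pi$ are $O(\Xi\nu^{t-\kappa+1})$. Applying (2.1) to both groups gives $\Xi'\ll\Xi\nu^{-1+s}$ on $O(V)$. Choose $0<s<\kappa-t$. Then Lemma 2.2 applies. ∎

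## 3. The moment map

Choose a basis of $W$, so that $\mathbb W=V^n$ with the diagonal action of $H$. Let $\mathrm{Herm}$ be the $F$-space of $\varepsilon$-Hermitian $n\times n$ matrices. Let
$$\tau:\mathbb W\to\mathrm{Herm},\qquad\tau(w)=\big((w_i,w_j)\big)_{i,j}$$
be the Gram matrix map. Fix norms on these $F$-spaces, and write $\|T\|$ for the operator norm of $T\in\operatorname{End}_D(V)$. Since $h^{-1}$ is the adjoint of $h$, we have $\|h^{-1}\|\asymp\|h\|$.

The assumption $\kappa>0$ leaves two cases.

* If $n\ge m$, let $\mathbb W^\circ$ be the set of tuples that generate $V$.
* Otherwise $n=m-1$, and $V$ is quadratic or quaternionic skew-Hermitian. Let $\mathbb W^\circ$ be the set of bases of nondegenerate hyperplanes.

In both cases $\mathbb W^\circ$ is open, $H$-stable and of full measure. The fibres of $\tau|_{\mathbb W^\circ}$ are the $H$-orbits. Indeed, two such tuples with the same Gram matrix differ by an isometry of their spans. In the second case this isometry extends to $V$ by Witt's theorem.

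**Lemma 3.1.**

1. *For $w$ in a compact subset of $\mathbb W^\circ$ and $h\in H$, we have $\|h\|\ll|hw|$.*
2. *For all $w\in\mathbb W$, we have $\inf_h|hw|^2\ll|\tau(w)|$.*

*Proof.* (1) Suppose $|h_kw^{(k)}|/\|h_k\|\to0$, with $w^{(k)}\to w\in\mathbb W^\circ$. Choose $c_k\in F^\times$ with $|c_k|\asymp\|h_k\|^{-1}$. Along a subsequence, $c_kh_k\to T\ne0$ and $c_k\to c$. Then $Tw_i=0$ for all $i$, and $TT^*=c^2$.

If the $w_i$ generate $V$, this is impossible. In the hyperplane case $T$ is singular, so $c=0$. The image of $T^*$ is then a nonzero totally isotropic subspace orthogonal to the hyperplane. But the orthogonal complement of a nondegenerate hyperplane is an anisotropic line.

(2) Suppose $\inf_h|hw^{(k)}|^2>k|\tau(w^{(k)})|$ for all $k$. Move $w^{(k)}$ within its orbit so that $|hw^{(k)}|\ge\frac12|w^{(k)}|$ for all $h$. Rescale so that $|w^{(k)}|\asymp1$. A limit point $w$ is nonzero, and satisfies $\tau(w)=0$ and $|hw|\ge\frac12|w|$ for all $h$.

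The $w_i$ span a totally isotropic submodule $U$. For each $c\in F^\times$, some $h\in H$ acts on $U$ by $c$. In type I, let $h$ act by $c^{-1}$ on a dual isotropic subspace and trivially on the remaining orthogonal summand. In type II, write $U=U_1\oplus U_2\subset V_1\oplus V_1^*=V$, where $U_2$ annihilates $U_1$; let $h\in GL(V_1)$ act by $c$ on $U_1$ and by $c^{-1}$ on a complement. Taking $c$ small gives a contradiction. ∎

By part (1), $H$ acts properly on $\mathbb W^\circ$. Put $Y=H\backslash\mathbb W^\circ$ and
$$\operatorname{Av}\varphi(w)=\int_H\varphi(h^{-1}w)\,dh.$$
The group $H$ is unimodular and preserves $dw$. So there is a quotient measure $\mu$ on $Y$ with $\int_{\mathbb W}\varphi\,dw=\int_Y\operatorname{Av}\varphi\,d\mu$ for all Borel $\varphi\ge0$ [Bo, Ch. VII, §2].

**Lemma 3.2.** *The map $\Phi\mapsto\Phi\circ\tau$ is continuous from $S(\mathrm{Herm})$ to $L^2(Y)$, and has dense image.*

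*Proof.* For $r\geq1$, let $\varphi_r$ be the indicator function of the ball of radius $Cr^{1/2}$ in $\mathbb W$. For $C$ large, Lemma 3.1(2) gives $\operatorname{Av}\varphi_r\ge c>0$ on $\{|\tau|\le r\}$, with $c$ independent of $r$. Hence $\mu\{|\tau|\le r\}\le c^{-1}\int\varphi_r$. So $\tau_*\mu$ is a Radon measure of polynomial growth on $\mathrm{Herm}$.

The map $\tau$ is a continuous injection on the $\sigma$-compact space $Y$, hence a Borel isomorphism onto its image. Therefore $L^2(Y)=L^2(\mathrm{Herm},\tau_*\mu)$, and the lemma follows. ∎

## 4. The averaging formula for Schwartz vectors

### 4.1. Weyl calculus and doubling

Let $\rho$ be the Heisenberg representation on $\mathbb S$, and let $[\cdot,\cdot]$ be the symplectic form. Thus
$$\rho(u)\rho(w)=\psi(\tfrac12[u,w])\rho(u+w),\qquad\omega(g)\rho(w)\omega(g)^{-1}=\rho(gw).$$
Let $\mathcal R=\mathbb S\hat\otimes\bar{\mathbb S}$. Its elements are the operators $z\mapsto\sum_jx_j\langle y_j,z\rangle$ with $\sum_j p(x_j)p(y_j)<\infty$ for every continuous seminorm $p$.

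The Weyl transform $\operatorname{Op}(\varphi)=\int\varphi(w)\rho(w)\,dw$ is a topological isomorphism $S(\mathbb W)\to\mathcal R$. It extends weakly to tempered distributions, with $\operatorname{Op}(\delta_0)=1$. It turns the linear action of $H$ on $S(\mathbb W)$ into conjugation by $\omega(h)$.

Let $W^-$ be $W$ with its form negated, and define $\mathbb W^-$ similarly. The Heisenberg representation of $\mathbb W\oplus\mathbb W^-$ acts on $\mathcal R$ by $R\mapsto\rho(u)R\rho(u')^{-1}$. Transport it to $S(\mathbb W)$, and use the coordinates $a=\frac12(u+u')$ and $b=u-u'$. It becomes
$$(\rho^\square(a,b)\varphi)(w)=\psi([a,w-\tfrac12b])\,\varphi(w-b).\tag{4.1}$$
This is the Schrödinger model attached to the diagonal Lagrangian.

Let $G^\square$ be the inverse image of $\mathrm U(W\oplus W^-)$ in the metaplectic cover, and let $\Omega$ be its oscillator representation in this model. Let $P\subset G^\square$ be the stabilizer of the diagonal, and let $N$ be its unipotent radical. Let $s_0$ be a lift of $(1,-1)$. We use the following standard facts about the Schrödinger model and doubling; see [MVW].

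* **(D1)** $\Omega$ is unitary on $L^2(\mathbb W)$ and commutes with the linear action of $H$. It acts smoothly on $S(\mathbb W)$, with moderate growth if $F$ is archimedean.
* **(D2)** $G$ embeds in $G^\square$ through the first summand, and $\operatorname{Op}(\Omega(g)\varphi)=\omega(g)\operatorname{Op}(\varphi)$.
* **(D3)** $P$ acts on $\delta_0$ by a character, and $\Omega(s_0)\delta_0$ is a nonzero constant function. The group $N$ is identified with the Pontryagin dual of $\mathrm{Herm}$ so that $\chi\in N$ acts by multiplication by $\chi\circ\tau$.
* **(D4)** $Ns_0P\cong N\times P$ is open in $G^\square$. Multiplication $G\times P\to G^\square$ is a finite covering of an open subset.

### 4.2. The averaging map

For archimedean $F$, let $\mathcal S(G^\square)$ be the algebra of smooth functions all of whose derivatives decay faster than every power of the norm. Otherwise put $\mathcal S(G^\square)=C_c^\infty(G^\square)$. Fix a maximal compact subgroup $K^\square$.

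We use the Casselman–Wallach theorem in the following form [Wal, §11.8]. If $\Pi$ is a unitary admissible representation of finite length, then $\Pi^\infty$ is spanned by the vectors $\Pi(\phi)v$, with $\phi\in\mathcal S(G^\square)$ and $v$ a $K^\square$-finite vector. For non-archimedean $F$ this is trivial.

Define
$$\mathcal P=\operatorname{span}\{\Omega(\phi)\varphi_0:\ \phi\in\mathcal S(G^\square),\ \varphi_0\in C_c^\infty(\mathbb W^\circ)\}\subset S(\mathbb W).$$

**Proposition 4.1.** *For each $f\in C_c^\infty(G)$ there is $\varphi\in\mathcal P$ such that $R=\operatorname{Op}(\varphi)$ satisfies*
$$\langle u,\omega(f)z\rangle=\int_H\langle u,\omega(h)R\,\omega(h)^{-1}z\rangle\,dh\qquad(u,z\in\mathbb S).\tag{4.2}$$

*Proof. Step 1: $G^\square$ acts unitarily on $L^2(Y)$.* By (2.4), we have $\operatorname{Av}|\varphi|\in L^2(Y)$ for $\varphi\in S(\mathbb W)$, and $\operatorname{Av}:S(\mathbb W)\to L^2(Y)$ is continuous. For $\xi\in L^2(Y)$, viewed as a function on $\mathbb W$,
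$$\langle\operatorname{Av}\varphi,\xi\rangle_{L^2(Y)}=\int_{\mathbb W}\bar\varphi\,\xi\,dw.\tag{4.3}$$
So $L^2(Y)$ embeds in $S'(\mathbb W)$, and $\operatorname{Av}C_c^\infty(\mathbb W^\circ)$ is dense in $L^2(Y)$.

We have $\|\operatorname{Av}\varphi\|^2=\int_H\langle\varphi,\varphi\circ h^{-1}\rangle\,dh$, and this is $G^\square$-invariant by (D1). Hence $\Pi(g)\operatorname{Av}\varphi=\operatorname{Av}\Omega(g)\varphi$ defines a unitary representation $\Pi$ on $L^2(Y)$. By (4.3), it is the restriction of the action $\Omega$ on $S'(\mathbb W)$.

*Step 2: the distributions $\Omega(\phi)\delta_0$, for $\phi\in C_c^\infty(G^\square)$, lie in $\Pi^\infty$ and are dense in $L^2(Y)$.* Suppose first that $\phi$ is supported in $Ns_0P$. By (D3),
$$\Omega(\phi)\delta_0=\hat\Phi\circ\tau,$$
where $\Phi\in C_c^\infty(N)$ is obtained by integrating $\phi$ over $P$ against a character, and $\hat\Phi$ is its Fourier transform. Every $\Phi\in C_c^\infty(N)$ arises in this way. By Lemma 3.2, these vectors lie in $L^2(Y)$, depend continuously on $\phi$, and are dense.

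Left translates of $Ns_0P$ cover $G^\square$. A partition of unity and Step 1 show that $\phi\mapsto\Omega(\phi)\delta_0$ is a continuous equivariant map $C_c^\infty(G^\square)\to L^2(Y)$. Its image therefore consists of smooth vectors.

*Step 3: $\Pi^\infty\subset\operatorname{Av}\mathcal P$.* Since $\delta_0$ is a $P$-eigenvector, the map in Step 2 factors through a representation induced from a character of $P$. That representation is admissible of finite length. Its image is dense, so it maps onto each $K^\square$-isotypic subspace of $L^2(Y)$. Hence $\Pi$ is admissible of finite length.

The space $\operatorname{Av}\mathcal P$ is dense in $L^2(Y)$ and stable under the $K^\square$-isotypic projections. By admissibility it contains every $K^\square$-finite vector. It is also stable under $\mathcal S(G^\square)$. By the Casselman–Wallach theorem it contains $\Pi^\infty$.

*Step 4: conclusion.* Choose a smooth compactly supported measure $\beta$ on $P$ with $\Omega(\beta)\delta_0=\delta_0$. By (D4), the measure $(f\,dg)*\beta$ has a density $\phi\in C_c^\infty(G^\square)$. Then $\Omega(f)\delta_0=\Omega(\phi)\delta_0$. By Steps 2 and 3, this distribution equals $\operatorname{Av}\varphi$ for some $\varphi\in\mathcal P$.

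Evaluate both distributions on the Schwartz function $w\mapsto\langle u,\rho(w)z\rangle$. By (D2) and (2.4), the result is (4.2). ∎

## 5. Proof of Theorem B

The integral in (4.2) need not converge in $\mathbb S$, so we cannot apply $\ell$ to it directly. We regularize $\ell$, and use the condition $\varphi\in\mathcal P$ to control the limit.

Let $\mathcal T=\{ch:\ c\in F^\times,\ |c|\le1,\ h\in\mathrm U(V)\}$. Its elements act on $\mathbb W$ and on $\mathbb W\oplus\mathbb W^-$, and the latter action commutes with $G^\square$. Fix an even function $\gamma\in C_c^\infty(\mathbb W)$ with integral 1, and put
$$Q_T=\int_{\mathbb W}\gamma(u)\rho(Tu)\,du\in\mathcal R\qquad(T\in\mathcal T).$$
For bounded $T$ these operators are equicontinuous on $\mathbb S$. As $T\to0$, they converge pointwise to the identity.

**Lemma 5.1.** *For $\varphi\in\mathcal P$, the set $\{Q_T\operatorname{Op}(\varphi)Q_T:\ T\in\mathcal T\}$ is bounded in $\mathcal R$.*

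*Proof.* For $X\in S(\mathbb W\oplus\mathbb W^-)$ put $M_T(X)=\int X(y)\rho^\square(Ty)\,dy$. In the coordinates $(u,u')$ we have
$$Q_T\operatorname{Op}(\varphi)Q_T=\operatorname{Op}\big(M_T(\gamma\otimes\gamma)\varphi\big).$$
So it suffices to bound $M_T(X)\varphi$ in $S(\mathbb W)$, uniformly in $T$, for each fixed $X$.

First take $\varphi_0\in C_c^\infty(\mathbb W^\circ)$. Let $T=ch$. Its symplectic adjoint is $T^*=ch^{-1}$, and $T^*T=c^2$. Let $\hat X$ be the partial symplectic Fourier transform of $X(a,b)$ in $a$. By (4.1),
$$M_T(X)\varphi_0(w)=\int_{\mathbb W}\hat X(\xi,b)\,\varphi_0(w-Tb)\,db,\qquad\xi=T^*(w-Tb)+\tfrac12c^2b.\tag{5.1}$$
On the support of the integrand, $w-Tb$ lies in a fixed compact subset of $\mathbb W^\circ$. Lemma 3.1(1) gives $\|T\|\ll|T^*(w-Tb)|$ there. Hence, on this support,
$$\|T\|\ll|\xi|+|b|,\qquad|w|\ll1+\|T\|\,|b|\ll(1+|\xi|+|b|)^2.\tag{5.2}$$
The constants are independent of $T$ and $X$.

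Suppose $F$ is archimedean. Each derivative in $w$ of the integrand in (5.1) costs a factor $O(1+\|T\|)$. By (5.2), the rapid decay of $\hat X$ and its derivatives absorbs these factors and any power of $|w|$, and leaves an integrable function of $b$. So for each Schwartz seminorm $p$ there is a Schwartz seminorm $q$, depending on $\varphi_0$, with
$$\sup_{T\in\mathcal T}p(M_T(X)\varphi_0)\le q(X).\tag{5.3}$$

Suppose $F$ is non-archimedean. Then $\hat X$ has compact support. By (5.2), $M_T(X)\varphi_0=0$ unless $\|T\|$ is below a fixed bound. For such $T$ and for $y\in\operatorname{supp}X$, the vectors $\rho^\square(Ty)\varphi_0$ take only finitely many values. So $\{M_T(X)\varphi_0\}$ is a bounded subset of a finite-dimensional space.

Finally, $G^\square$ commutes with $T$, so
$$M_T(X)\Omega(g)\varphi_0=\Omega(g)M_T(X\circ g)\varphi_0.\tag{5.4}$$
In the non-archimedean case, $\mathcal P$ is spanned by translates $\Omega(g)\varphi_0$, and we are done. In the archimedean case, (5.3) and moderate growth bound each seminorm of (5.4) by a constant times a power of $\|g\|$, uniformly in $T$. Integrating against $\phi\in\mathcal S(G^\square)$ finishes the proof. ∎

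*Proof of Theorem B.* Take $R$ from Proposition 4.1, and write $Rz=\sum_jx_j\langle y_j,z\rangle$. Let $\ell$ satisfy (1.2); in particular $\ell$ is continuous.

For a scalar $c$ with $0<|c|\le1$ we have $Q_c\in\mathcal R$. So $\ell\circ Q_c=\langle u_c,\cdot\rangle$ for some $u_c\in\mathbb S$. Apply (4.2) to $u_c$ and $Q_cz$. Since $\omega(h)^{-1}Q_c\,\omega(h)=Q_{ch^{-1}}$, we get
$$\ell(Q_c\omega(f)Q_cz)=\int_H\ell\big(\omega(h)R_{c,h}\,\omega(h)^{-1}z\big)\,dh,\qquad R_{c,h}=Q_{ch^{-1}}RQ_{ch^{-1}}.\tag{5.5}$$

By Lemma 5.1, the projective seminorm $(p_\ell\otimes p_0)(R_{c,h})$ is bounded independently of $c$ and $h$. So (2.3) gives
$$p_\ell(R_{c,h}\,\omega(h)^{-1}z)\ll\nu(h)^{-n}.$$
By (1.2), the integrand in (5.5) is $O(\Xi_t\nu^{-n})$, uniformly in $c$. This bound is integrable by (2.2).

Let $c\to0$. For fixed $h$, the operators $R_{c,h}$ converge to $R$ pointwise on $\mathbb S$. Dominated convergence gives
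$$\ell(\omega(f)z)=\int_H\ell(\omega(h)R\,\omega(h)^{-1}z)\,dh.$$
Expanding $R$ gives (1.1). The sum and integral converge absolutely by the same bounds. ∎

## 6. Li's form is nondegenerate

**Proposition 6.1.** *Let $\pi$ be irreducible, genuine and $t$-tempered, with $t<\kappa$. Then the form induced by $(\cdot,\cdot)_\pi$ on $\Theta(\bar\pi)$ is nondegenerate.*

*Proof.* Let $\xi\in\mathbb S\hat\otimes\pi^\infty$ lie in the radical of the form. By the Hahn–Banach theorem, it suffices to show that $\Lambda(\xi)=0$ for every continuous $H$-invariant functional $\Lambda$.

We first show that
$$\Lambda(x\otimes v)=\langle\lambda(x),v\rangle$$
for a continuous, antilinear, $H$-equivariant map $\lambda:\mathbb S\to\pi^\infty$. For non-archimedean $F$, this holds because $\Lambda(x\otimes\cdot)$ is a smooth functional and $\pi^\infty$ is admissible.

For archimedean $F$, put $\Delta=1-\sum X_i^2$, where $(X_i)$ is a basis of the real Lie algebra of $H$. By Nelson's theory, $\Delta$ is bijective on $\pi^\infty$, and the increasing norms $\|\Delta^kv\|$ define its topology. So $|\Lambda(x\otimes v)|\le p(x)\|\Delta^kv\|$ for some $p$ and $k$. By invariance,
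$$|\Lambda(x\otimes v)|=|\Lambda(\Delta^kx\otimes\Delta^{-k}v)|\le p(\Delta^kx)\|v\|.$$
This defines a continuous equivariant map $\lambda$ into the Hilbert space of $\pi$. Since $\mathbb S$ is a smooth representation, $\lambda$ maps continuously into $\pi^\infty$.

Now let $v\in\pi^\infty$ and $\ell=\Lambda(\cdot\otimes v)$. Then $\ell(\omega(h)x)=\langle\pi(h)\lambda(x),v\rangle$, so $\ell$ satisfies (1.2) by Lemma 2.1(c). For $f\in C_c^\infty(G)$, apply Theorem B and replace $h$ by $h^{-1}$:
$$\Lambda(\omega(f)z\otimes v)=\sum_j\int_H\langle y_j,\omega(h)z\rangle\langle\lambda(x_j),\pi(h)v\rangle\,dh=(\zeta,\,z\otimes v)_\pi.$$
Here $\zeta=\sum_jy_j\otimes\lambda(x_j)\in\mathbb S\hat\otimes\pi^\infty$ is independent of $z$ and $v$. By continuity,
$$\Lambda((\omega(f)\otimes1)\xi)=(\zeta,\xi)_\pi=0.$$
Letting $f$ run through an approximate identity gives $\Lambda(\xi)=0$. ∎

## 7. Proof of Theorem A

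**The module.** Let $C_c^\infty(H)$ act on $\mathbb S$ by $x\cdot\phi=\int\phi(h)\omega(h^{-1})x\,dh$. By (2.2) and (2.3), $\langle x,y\rangle_H$ lies in $\mathcal A_t$, with norm $O(p_0(x)p_0(y))$. Direct calculation gives
$$\langle x,y\rangle_H^*=\langle y,x\rangle_H,\qquad\langle x,y\cdot\phi\rangle_H=\langle x,y\rangle_H*\phi.$$
For smooth vectors $u,v$ in a representation $\pi$ of $B_t$,
$$\langle u,\pi(\langle x,y\rangle_H)v\rangle=(x\otimes u,\,y\otimes v)_\pi.\tag{7.1}$$
So $\langle x,x\rangle_H\ge0$ in $B_t$, by Proposition 2.3. The usual completion [RW, Ch. 2] gives a Hilbert $B_t$-module $E_t$, and the map $\mathbb S\to E_t$ is continuous.

The group $G$ preserves the inner product. It therefore acts on $E_t$ by a strongly continuous group of unitaries. Let $\alpha$ be the integrated action of $C^*(G)$, with image $A_t$.

**$A_t\subset\mathcal K(E_t)$.** Let $f\in C_c^\infty(G)$, and take $x_j,y_j$ as in the proof of Theorem B. Apply (4.2) with $\omega(h_0)z$ in place of $z$, for all $h_0\in H$. This gives
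$$\langle u,\omega(f)z\rangle_H=\sum_j\langle u,x_j\rangle_H*\langle y_j,z\rangle_H,$$
and the series converges in $\mathcal A_t$. Hence
$$\alpha(f)=\sum_jk_{x_j,y_j},\qquad k_{x,y}(z)=x\langle y,z\rangle_H.\tag{7.2}$$
This series converges in norm, because $\|k_{x,y}\|\ll p_0(x)p_0(y)$. So $\alpha(f)$ is compact, and $A_t\subset\mathcal K(E_t)$.

**Part (2).** Let $\pi\in\widehat{B_t}$. By Propositions 2.3 and 6.1, Li's form is positive definite on $\Theta(\bar\pi)$. By (7.1), $E_t\otimes_{B_t}\pi$ is the completion of $\Theta(\bar\pi)$ for this form. In particular, $\pi(J_t)\ne0$ if and only if $\Theta(\bar\pi)\ne0$.

An admissible representation of finite length with a continuous invariant inner product is semisimple; in the archimedean case, apply this to the Harish-Chandra module. By Howe duality, a nonzero $\Theta(\bar\pi)$ is therefore irreducible. Its completion has the same vectors finite under a maximal compact subgroup, so it is irreducible too.

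**Part (1).** The module $E_t$ is an equivalence bimodule between $\mathcal K(E_t)$ and $J_t$ [RW, Ch. 3]. So the irreducible representations of $\mathcal K(E_t)$ are the $E_t\otimes\pi$ with $\pi\in\widehat{J_t}$. The algebra $C^*(H)$ is of type I, because irreducible unitary representations of $H$ are admissible. Hence $J_t$ and $\mathcal K(E_t)$ are of type I.

By part (2), each $E_t\otimes\pi$ remains irreducible on $A_t$. By Howe duality, these restrictions are pairwise inequivalent. The Stone–Weierstrass theorem for type I algebras [Di, 11.1.6] says that a $C^*$-subalgebra with these two properties is the whole algebra. So $A_t=\mathcal K(E_t)$.

**Part (3).** An equivalence bimodule induces a homeomorphism of spectra. The spectrum of an ideal is open, and the spectrum of a quotient is closed.

**Part (4).** For genuine $\phi,\phi'\in C_c^\infty(H)$,
$$\langle x\cdot\phi,\,y\cdot\phi'\rangle=(\phi^**\langle x,y\rangle_H*\phi')(1)=\big\langle\phi,\,\langle x,y\rangle_H*\phi'\big\rangle_{L^2(H)}.$$
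So, as in [MS], the map $x\otimes\phi\mapsto x\cdot\phi$ is a $G$-equivariant unitary from $E_0\otimes_{B_0}L^2(H)_{\rm genuine}$ onto the Hilbert space of $\omega$. The representation $L^2(H)_{\rm genuine}$ of $B_0$ is faithful. Hence $\ker\alpha=\ker\omega$. ∎

## 8. The corollaries, and sharpness

*Proof of Corollary C.* Let $X_G$ and $X_H$ be the sets of irreducible genuine tempered representations of $G$ and $H$ with nonzero theta lift. Since $0<\kappa<2$, Theorem A with $t=0$ applies in both orders.

It shows that $X_H$ is open in the tempered dual, and that $\theta(X_H)=\widehat{A_0}$ is the support of $\omega|_G$. The representation $\omega|_G$ is tempered, by (2.2) and (2.3) with $V$ and $W$ exchanged. So $\theta(X_H)\subset X_G$, and by symmetry $\theta(X_G)\subset X_H$. The two theta maps are mutually inverse, so both inclusions are equalities. Thus $X_G$ and $X_H$ are open and closed in the tempered duals. This proves the first assertion.

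For the second assertion we use two theorems of Adams and Barbasch [AB] over $\mathbb R$, and of Gan and Savin [GSa] over $p$-adic fields (with Howe duality from [GT]).

1. Each irreducible genuine representation of $Mp_{2k}(F)$ has a nonzero lift to exactly one of the groups $O(V)$ in the statement.
2. Each irreducible representation of $SO(V)$ has exactly one extension to $O(V)=SO(V)\times\{\pm1\}$ with nonzero lift to $Mp_{2k}(F)$.

By the first, the genuine part of $C_r^*(Mp_{2k}(F))$ is the direct sum of the algebras $A_0$ attached to the spaces $V$. Now write
$$J_0=J^+\oplus J^-\subset C_r^*(O(V))=C_r^*(SO(V))\oplus C_r^*(SO(V)).$$
By the second, $J^+$ and $J^-$ have complementary spectra in the tempered dual of $SO(V)$. So $J_0\cong C_r^*(SO(V))$. Summing the equivalences of Theorem A over $V$ finishes the proof. ∎

*Proof of Corollary D.* We extend the trace computation of [MS] using (7.2). For $x\in\mathbb S$, define $L_x:\pi\to E_t\otimes\pi$ by $L_xv=x\otimes v$. Then
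$$L_y^*L_x=\pi(\langle y,x\rangle_H),\qquad L_xL_y^*=k_{x,y}\otimes1,\qquad L_{x\cdot\phi}=L_x\pi(\phi).$$
By [DM], each $x\in\mathbb S$ is a finite sum of vectors $x'\cdot\phi$ with $x'\in\mathbb S$ and $\phi\in C_c^\infty(H)$. The operators $\pi(\phi)$ are of trace class, so $L_x$ is Hilbert–Schmidt. By the closed graph theorem, $\|L_x\|_{HS}$ is a continuous seminorm on $\mathbb S$. Hence both series
$$\theta(\bar\pi)(f)=\sum_jL_{x_j}L_{y_j}^*,\qquad\pi(f^H)=\sum_jL_{y_j}^*L_{x_j}$$
converge in trace norm. Their traces agree term by term. ∎

**Sharpness.** Take $F=\mathbb R$, $\mathrm U(V)=O(1,2)$ and $G=Mp_2(\mathbb R)$. Then $\kappa=n_0=1$, so every unitary representation of $H$ is $\kappa$-tempered.

We use the explicit correspondence [AB], with $\psi$ chosen so that positive definite spaces give lowest weight modules. The spherical complementary series of $O(1,2)$ lifts to the complementary series of $G$ with weights in $\frac32+2\mathbb Z$. The closure of the latter contains the discrete series of lowest weight $\frac32$. That representation is the lift of the trivial representation of $O(3,0)$. By the dichotomy used above, it is not a lift from $O(1,2)$. So the set of lifts is not closed, and Theorem A(3) fails at $t=\kappa$.
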